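\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}

\title{Pseudoautomorphisms of point blowups and the Weyl spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

For rational surfaces, the possible growth rates of automorphisms are known exactly: they are the spectral radii of the elements of certain reflection groups. This paper concerns the same question for blowups of $\cp^k$ at finitely many points. We first recall what is known, beginning in dimension two. Our main results (Theorems \ref{T:torelli} and \ref{T:spectrum}) determine, in every dimension, the pseudoautomorphisms and the dynamical degrees that occur when the points lie on a cuspidal elliptic normal curve.

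Let $X$ be a blowup of $\cp^2$ at $N$ points. Nagata \cite{Na} proved that every automorphism of $X$ acts on $\pic(X)$ as an element of the Weyl group of type $E_N$. Bedford and Kim \cite{BK} and McMullen \cite{Mc} realized the Coxeter elements by automorphisms, and Diller \cite{Di} analyzed the quadratic maps with an invariant cubic. Blowups along a cubic had been studied earlier by Harbourne \cite{Ha}. Uehara \cite{Ue} proved that every spectral radius in one of these Weyl groups is the dynamical degree of an automorphism. Kim \cite{Ki} later gave another proof, in which an unrealizable element is corrected by reflections in nodal roots.

When $k\geq3$, point blowups of $\cp^k$ have no automorphisms of positive entropy \cite{BC}, and one turns to \emph{pseudoisomorphisms}, the birational maps that are isomorphisms in codimension one. The dynamical degree $\lambda(F)$ of a pseudoautomorphism $F$ of $X$ is the spectral radius of $F^*$ on $\pic(X)$. Permutations of the $N$ points and the standard Cremona involution generate a Weyl group $W=W(2,k+1,N-k-1)$ acting on $\pic(X)$; see \cite{DO}. Perroni and Zhang \cite{PZ} showed that if $w\in W$ has an eigenvector orthogonal to no root, then $w$ is realized by a pseudoautomorphism of a blowup along the cuspidal curve $C$ of degree $k+1$. This covers the Coxeter element, for which Bedford, Diller and Kim \cite[Theorems 4.5 and 4.7]{BDK} found an explicit formula.

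Both halves of the two dimensional theory are missing here. The hypothesis of \cite{PZ} fails for the leading eigenvector whenever $w$ has a periodic root, so it does not yield Uehara's theorem. Nagata's theorem rests on invariance of the intersection form, and for $k\geq3$ a pseudoautomorphism has no evident reason to preserve a quadratic form. Even for very general points, Gachet \cite{Ga} showed only recently that the blowup of $\cp^3$ at eight points has no nontrivial pseudoautomorphism, and she records the case of nine or more points as open.

We supply both halves, for all $k\geq 2$. In \S\ref{S:noether} we prove a Noether inequality that needs no quadratic form. In \S\ref{S:moves} we deduce that if the points lie on $C$, or are in Cremona general position, then \emph{every pseudoisomorphism to another point blowup acts through $W$} (Theorem \ref{T:factor}). For such points this also settles the old question of whether `punctual' Cremona maps are products of standard ones, infinitely near versions being allowed along $C$; see \cite{DO,BH} for its history. In \S\ref{S:pseudo} we show, for hyperbolic $W$, that \emph{$w$ is realized on a blowup along $C$ if and only if it has an eigenvector that vanishes on none of the finitely many roots inverted by $w$} (Theorem \ref{T:torelli}). We conclude that \emph{the dynamical degrees of pseudoautomorphisms of blowups at $N$ distinct smooth points of $C$ are exactly the spectral radii of elements of $W$} (Theorem \ref{T:spectrum}). We also find that a very general blowup has no nontrivial pseudoautomorphism whenever $W$ is infinite (Theorem \ref{T:general}). In \S\ref{S:formulas} we extend the formula of \cite{BDK} from the Coxeter element to arbitrary orbit data.

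One would like to remove all hypotheses on the position of the points, as one can for surfaces. We show in \S\ref{S:example} that this is impossible. There is a blowup of $\cp^3$ at $39$ distinct points with a pseudoautomorphism whose dynamical degree is not the spectral radius of any element of any of the groups $W$ (Theorem \ref{T:example}).

\section{From a Noether inequality...}\label{S:noether}

We work over $\C$, with $k\geq2$ and $N\geq k+2$. A \emph{point blowup} is a sequence $X=X_N\to\dots\to X_0=\cp^k$ in which $X_i$ is the blowup of $X_{i-1}$ at a point $p_i$. The \emph{centers} $p_i$ may be infinitely near. Two consecutive blowups can be interchanged unless the second center is infinitely near the first. The hyperplane class $H$ and the total transforms $E_1,\dots,E_N$ of the exceptional divisors identify $\pic(X)$ with a fixed lattice $\Lambda$.

Let $\phi:X\dasharrow X'$ be a pseudoisomorphism of point blowups, and write
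$$
\phi^*H=dH-\sum m_iE_i .
$$
This is the class of the proper transform of a general member $V$ of a linear system on $\cp^k$ without fixed components, and $m_i$ is the multiplicity at $p_i$ of the proper transform of $V$. Thus $0\leq m_i\leq d$, and $m_j\leq m_i$ if $p_j$ is infinitely near $p_i$. By interchanging blowups we can therefore arrange that
\begin{equation}\label{E:order}
d\geq m_1\geq\dots\geq m_N\geq0 .
\end{equation}
For $D\in\pic(X)\otimes\R$, let $\nu(D)$ be the coefficient of $H$ in $\phi_*D$. Then $\nu$ is linear, $\nu(\phi^*H)=1$, and $\nu(E_i)\geq0$.

\begin{lem}\label{L:nu}
The function $\nu$ satisfies the following inequalities.
\begin{enumerate}
\item If $|I|\leq k-1$, then $\nu\left(H-\sum_{i\in I}E_i\right)\geq1$.
\item If $0\leq a\leq k-2$ and $r=k-a$, then
$$
\nu\Big(H-\sum_{i\leq a}E_i-\frac{r-1}{r+1}\sum_{i>a}E_i\Big)\geq1 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
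The composition $X\dasharrow X'\to\cp^k$ maps an open subset of $X$ isomorphically onto the complement of a set of codimension at least two. So for each $D\in\pic(X)$ and $r\geq0$ there is an injection
$$
H^0(X,\Omega^r(D))\hookrightarrow H^0\big(\cp^k,\Omega^r(\nu(D))\big).
$$
Passing through a center imposes at most one condition on a linear system, so $H-\sum_{i\in I}E_i$ has at least $k+1-|I|$ independent sections. Taking $r=0$ proves (1).

For (2), choose independent linear forms $x_0,\dots,x_r$ that define sections of $M=H-E_1-\dots-E_a$ on $X_a$. Then
$$
\omega=\sum_{j=0}^r(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_r
$$
is a nonzero holomorphic section of $\Omega^r((r+1)M)$ on $X_a$. The blowup of a point is given locally by $(\xi,\eta)\mapsto(\xi,\xi\eta_1,\dots,\xi\eta_{k-1})$, so the pullback of any holomorphic $r$-form is divisible by $\xi^{r-1}$. Dividing by this factor at each of the remaining blowups, we obtain a nonzero section of $\Omega^r(D)$ on $X$, where
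$$
D=(r+1)M-(r-1)\sum_{i>a}E_i .
$$
By Bott's formula, $H^0(\cp^k,\Omega^r(n))=0$ for $n\leq r$. Hence $\nu(D)\geq r+1$.
\end{proof}

\begin{thm}\label{T:noether}
Let $\phi$ be any pseudoisomorphism of point blowups, with multiplicities ordered as in \eqref{E:order}. If $d>1$, then
$$
m_1+\dots+m_{k+1}>(k-1)d .
$$
\end{thm}

For $k=2$ this is Noether's inequality. Numerical versions in higher dimension, such as the one in \cite{DP}, take a quadratic relation among $d$ and the $m_i$ as a hypothesis. We will see in \S\ref{S:example} that this relation can fail.

\begin{proof}
Consider the affine function
$$
g(y)=\nu\Big(H-\sum_{i\leq k}y_iE_i-y_{k+1}\sum_{i>k}E_i\Big)
$$
on the simplex $1\geq y_1\geq\dots\geq y_{k+1}\geq0$. The vertices of the simplex are $v_0,\dots,v_{k+1}$, where $v_a$ consists of $a$ ones followed by zeros. Let $\Delta$ be the part of the simplex on which $\sum y_i\leq k-1$. We claim that $g\geq1$ on $\Delta$. It suffices to check the vertices of $\Delta$, which are of three kinds. As before, we put $r=k-a$.
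\begin{itemize}
\item The points $v_a$ with $a\leq k-1$. Here Lemma \ref{L:nu}(1) applies.
\item For $a\leq k-2$, the point of the edge $[v_a,v_k]$ with $y_{a+1}=\dots=y_k=\frac{r-1}{r}$. The corresponding class is the average over $a<j\leq k$ of the classes $H-(E_1+\dots+E_k)+E_j$, so Lemma \ref{L:nu}(1) applies again.
\item For $a\leq k-2$, the point of the edge $[v_a,v_{k+1}]$ with $y_{a+1}=\dots=y_{k+1}=\frac{r-1}{r+1}$. Here Lemma \ref{L:nu}(2) applies.
\end{itemize}
If the inequality in the theorem fails, then $y=(m_1,\dots,m_{k+1})/d$ lies in $\Delta$. Since $\nu(E_i)\geq0$, and $m_i\leq m_{k+1}$ for $i>k$, we get $1/d=\nu(\phi^*H/d)\geq g(y)\geq1$. So $d=1$.
\end{proof}

\section{...to elementary moves...}\label{S:moves}

Give $\Lambda$ the form for which $H,E_1,\dots,E_N$ are orthogonal, $\ip HH=k-1$ and $\ip{E_i}{E_i}=-1$. The \emph{simple roots}
$$
\alpha_0=H-E_1-\dots-E_{k+1},\qquad \alpha_i=E_i-E_{i+1}\quad(1\leq i<N)
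$$
are a basis of the orthogonal complement $Q$ of the canonical class $K=-(k+1)H+(k-1)\sum E_i$. The reflections $s_i(D)=D+\ip D{\alpha_i}\alpha_i$ generate $W$. The set $R$ of roots is a single $W$-orbit, and it splits into positive and negative roots $R^\pm$. We use the following standard facts \cite[Chapter 5]{Hu}. The action of $W$ on $Q$ is faithful, and $s_i$ permutes $R^+-\{\alpha_i\}$. If $w=s_{i_1}\cdots s_{i_l}$ is a reduced word, then
$$
\inv(w):=R^+\cap w(R^-)=\{s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}:1\leq j\leq l\}.
$$
Put $N_k=(k+1)^2/(k-1)$, so that $\ip KK=(k-1)^2(N_k-N)$. Then $W$ and $R$ are infinite exactly when $N\geq N_k$, and the spectral radius $\lambda(w)$ can exceed $1$ only when $N>N_k$.

Let $C\subset\cp^k$ be the curve $\gamma(t)=[1:t:\dots:t^{k-1}:t^{k+1}]$, whose only singularity is a cusp at $t=\infty$. Linear forms restrict on $C$ to the polynomials of degree at most $k+1$ with no $t^k$ term. The linear maps that preserve $C$ are the maps $T_\delta:\gamma(t)\mapsto\gamma(\delta t)$, $\delta\in\C^*$ \cite[Proposition 1.3]{BDK}.

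Given any $t_1,\dots,t_N\in\C$, we form the point blowup whose $i$th center is the point with parameter $t_i$ on the proper transform of $C$. The rule $\chi(H)=0$, $\chi(E_i)=t_i$ gives a bijection between such $N$-tuples and elements $\chi\in\Hom(Q,\C)$, and we call the blowup $X_\chi$. Note that $T_\delta$ lifts to an isomorphism $X_\chi\to X_{\delta\chi}$.

The next result is proved in \cite{PZ} when $\chi$ vanishes on no root. We need it with no condition on the roots other than $\alpha_i$.

\begin{prop}\label{P:move}
If $\chi(\alpha_i)\neq0$, there is a pseudoisomorphism $\phi:X_\chi\dasharrow X_{\chi\circ s_i}$ with $\phi^*=s_i$. It is biholomorphic near the proper transform of $C$, and it maps $C$ to $C$ by a translation of the parameter.
\end{prop}

\begin{proof}
For $i\geq1$ we have $t_i\neq t_{i+1}$, and we interchange two blowups. So let $i=0$ and $a=\chi(\alpha_0)=-(t_1+\dots+t_{k+1})$. Put
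$$
P(z)=\prod_{j=1}^{k+1}(z-t_j),\qquad \cA=\C[z]/(P),\qquad c_b(t)=1+\frac b{z-t}\in\cA .
$$

\emph{Step 1: the map.} Consider
$$
P(t)c_a(t)=P(t)-a\,\frac{P(t)-P(z)}{t-z}
$$
as a polynomial in $t$. The coefficient of $t^{k+1}$ is $1$, that of $t^k$ is $0$, and that of $t^{k-j}$ has degree exactly $j$ in $z$ for $1\leq j\leq k$. So we may identify $\cp^k$ with $\cp(\cA)$ in such a way that $\gamma(t)=[c_a(t)]$.

With $h=2a/(k+1)$, the parameters of $\chi\circ s_0$ are $t_j+h$ for $j\leq k+1$ and $t_j-a+h$ for $j>k+1$. The same computation, using the generator $z+h$ of $\cA$, gives a second identification in which $\gamma(t+h)=[c_{-a}(t)]$. Thus $X_{\chi\circ s_0}$ is the blowup of $\cp(\cA)$ along $c_{-a}$ at the parameters $t_1,\dots,t_{k+1},t_{k+2}-a,\dots,t_N-a$.

Let $J[x]=[x^{-1}]$ be inversion in $\cA$. It satisfies
$$
J[c_a(t)]=[c_{-a}(t-a)].
$$
For $b=\pm a$, let $Y_b$ be the blowup of $\cp(\cA)$ along $c_b$ at $t_1,\dots,t_{k+1}$. It suffices to show that $J:Y_a\dasharrow Y_{-a}$ is biholomorphic near the curve and is a pseudoisomorphism acting as $s_0$, for then it lifts through the remaining blowups.

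\emph{Step 2: local coordinates.} Let $p$ be a root of $P$ of multiplicity $m$, and let $D_1,\dots,D_m\subset Y_b$ be the prime divisors over the corresponding point, in order of creation. The vector $g(\eps)=\eps^mc_b(p+\eps)/b$ is holomorphic and nonzero at $\eps=0$. Choose local coordinates $(\xi,\eta)\in\C\times\C^{k-1}$ on $\cp(\cA)$ in which $[g(\eps)]=(\eps,0)$. Then $(\xi,\eta/\xi^j)$ are coordinates after $j$ blowups, with $D_j=\{\xi=0\}$. For $y\in\cA$ and $y'=y-\eps^{m-j}/b$, the point
\begin{equation}\label{E:arc}
\Big[\frac1{z-p-\eps}+\eps^{j-m}y\Big]=[g(\eps)+\eps^jy']
\end{equation}
has coordinates $(\xi,\eta)=(\eps,0)+\eps^j\big(\ell(y')+O(|\eps|\,|y'|)\big)$, where $\ell:\cA\to\C^k$ is linear and surjective. This has two consequences.
\begin{enumerate}
\item[(i)] The map $\Theta(t,y)=[\frac1{z-t}+y]$ is a holomorphic submersion to $Y_b$ near $(t_0,1/b)$, for every $t_0\in\C$. This is the case $j=m$ if $t_0$ is a root of $P$, and it is clear otherwise.
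\item[(ii)] If $\eps\to0$ and $y$ tends to a general $y_0\in\cA$, then \eqref{E:arc} converges to a point of $D_j$. The limit defines a dominant rational map $\cA\dasharrow D_j$.
\end{enumerate}

\emph{Step 3: $J$ near the curve.} The cusp is the point $[1]$, near which $J$ is biholomorphic. Now let $(t,y)$ be near $(t_0,1/a)$, with $y$ represented by a polynomial of degree at most $k$. Then
$$
1+(z-t)y(z)=(z-s)u(z),
$$
where $s$ is near $t_0-a$, the polynomial $u$ is near the constant $1/a$, and both depend holomorphically on $(t,y)$. In particular $u$ is a unit of $\cA$. We find that
$$
J\,\Theta(t,y)=\Big[\frac{z-t}{(z-s)u(z)}\Big]=\Theta(s,\tilde y),\qquad
\tilde y=\frac{u(s)(z-t)-(s-t)u(z)}{(z-s)(s-t)u(z)} .
$$
The numerator of $\tilde y$ is divisible by $z-s$. So $\tilde y\in\cA$ is holomorphic in $(t,y)$, and it equals $-1/a$ at $(t_0,1/a)$. By (i), $J$ is holomorphic along the curve. The same holds for its inverse, on replacing $a$ by $-a$.

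\emph{Step 4: $J$ on divisors.} The map $J$ is biregular on the classes of units. The complement of this set in $Y_b$ consists of the divisors $D_j$ and the proper transforms $\Sigma_p$ of the hyperplanes $\cp((z-p)\cA)$, for the various roots $p$. As $\eps\to0$, the point $J\,\Theta(p+\eps,y)$ tends to $[(z-p)/(1+(z-p)y)]$, and these limits are dense in $\Sigma_p$. So by (ii), $J(D_m)=\Sigma_p$. By symmetry, $J(\Sigma_p)=D_m$.

For $j<m$, take a general unit $u\in\cA$ and a general $\kappa\in\C$, and put
$$
x=u\Big(1+\frac{\kappa\eps^{m-j}}{z-p-\eps}\Big).
$$
Since $(u(z)-u(p+\eps))/(z-p-\eps)$ is bounded, $[x]$ has the form \eqref{E:arc} with $y\to u/(\kappa u(p))$. The inverse $x^{-1}$ is given by the same expression as $x$, with $u,\eps,\kappa$ replaced by
$$
u^{-1},\qquad\eps'=\eps-\kappa\eps^{m-j},\qquad\kappa'=-\kappa(\eps/\eps')^{m-j}.
$$
Here $\kappa'$ tends to $-\kappa$ if $m-j\geq2$, and to $-\kappa/(1-\kappa)$ if $m-j=1$. By (ii), both $[x]$ and $[x^{-1}]$ tend to general points of $D_j$. So $J(D_j)=D_j$, and $J$ is a pseudoisomorphism.

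Finally, let $i_1<\dots<i_m$ be the indices $i\leq k+1$ with $t_i=p$. The class of $D_j$ is $E_{i_j}-E_{i_{j+1}}$ for $j<m$, and this is fixed by $s_0$. The class of $D_m$ is $E_{i_m}$. The equation of $\Sigma_p$ restricts on the curve to $P(t)(p-t+b)/(p-t)$, so the class of $\Sigma_p$ is $\alpha_0+E_{i_m}=s_0(E_{i_m})$. These classes generate $\pic(Y_b)$, and hence $J^*=s_0$.
\end{proof}

We call the maps of Proposition \ref{P:move} \emph{elementary moves}. There is a second setting in which such moves exist. Points $p_1,\dots,p_N\in\cp^k$ are in \emph{Cremona general position} if any $k+1$ of them are independent, and this remains true after any sequence of the following operations: permuting the points, or applying the standard Cremona map centered at the first $k+1$ points to the others. For each $i$, the operation corresponding to $s_i$ gives a pseudoisomorphism of the blowups that acts as $s_i$ \cite[Chapter VI]{DO}. We call these elementary moves too.

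\begin{thm}\label{T:factor}
Let $X$ be one of the manifolds $X_\chi$, or a blowup at points in Cremona general position. Every pseudoisomorphism $\phi$ from $X$ to a point blowup $X'$ is a composition of elementary moves, followed by the lift of a linear map that matches the centers in order. In particular, $\phi^*\in W$.
\end{thm}

\begin{proof}
We use induction on $d$, where $D=\phi^*H=dH-\sum m_iE_i$. If $d=1$, then $\phi$ comes from a linear map $T$, and it matches the exceptional prime divisors of $X$ with those of $X'$. Such a divisor determines the center that creates it, together with all centers below that one. So $T$ matches the two sets of centers. The two numberings differ by interchanges of consecutive blowups, and these are elementary moves.

Let $d>1$. After some moves we may assume \eqref{E:order}, and then Theorem \ref{T:noether} says that $\ip D{\alpha_0}<0$. If the move $s_0$ is available, it replaces $d$ by $d+\ip D{\alpha_0}<d$, and we are done.

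It remains to rule out that $X=X_\chi$ with $\chi(\alpha_0)=0$. In that case $P(t)=\prod_{j\leq k+1}(t-t_j)$ has no $t^k$ term, so
$$
t\mapsto[1:t:\dots:t^{k-1}:t^{k+1}-P(t)]
$$
is a rational normal curve $\Gamma$ of degree $k-1$ in a hyperplane $\Pi$. It agrees with $\gamma$ modulo $P$, so it passes through the first $k+1$ centers. The normal bundle of $\Gamma$ in $\Pi$ is $\cO(k+1)^{\oplus(k-2)}$. After the first $k+1$ blowups this bundle becomes trivial, so deformations of the proper transform of $\Gamma$ sweep out the proper transform of $\Pi$. The general hypersurface $V$ of \S\ref{S:noether} does not contain $\Pi$. Intersecting the proper transforms of $V$ and $\Gamma$ in $X_{k+1}$ therefore gives $(k-1)d-m_1-\dots-m_{k+1}\geq0$, a contradiction.
\end{proof}

\section{...to all pseudoautomorphisms...}\label{S:pseudo}

We next show that the linear map in Theorem \ref{T:factor} has to respect the curve.

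\begin{lem}\label{L:unique}
Suppose that $N>N_k$, or that $N=N_k$ and $t_1+\dots+t_N\neq0$. If $T\in\aut(\cp^k)$ matches the centers of $X_\chi$ in order with those of $X_{\chi'}$, then $T=T_\delta$ and $\chi'=\delta\chi$ for some $\delta\in\C^*$.
\end{lem}

\begin{proof}
Put $n=k+1$ and $r=N-n$. The conditions $N>N_k$ and $N=N_k$ say that $(n-2)(r-2)>4$ and $(n-2)(r-2)=4$. They are symmetric in $n$ and $r$.

The centers of $X_\chi$ determine the subscheme of $C$ with coordinate ring $\cB=\C[t]/(G)$, where $G=\prod_{i=1}^N(t-t_i)$, and $T$ carries it to the corresponding subscheme for $\chi'$. Hence there are a second generator $t'$ and a unit $u$ of $\cB$ with $T\gamma(t)=u\gamma(t')$ in $\cB^n$. In other words,
\begin{equation}\label{E:V}
V_n(t)=uV_n(t'),\qquad\text{where }V_n(t)=\mathrm{span}(1,t,\dots,t^{n-2},t^n)\subset\cB .
\end{equation}
Conversely, any relation \eqref{E:V} comes from such a linear map. The lemma asserts that $u$ is constant and $t'=\delta t$. Note that $\sum t_i=\tr(t)$.

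Suppose first that $n\leq r$. It is enough to show that $T(C)=C$. A form of degree $e$ that vanishes on $C$ restricts on $T(C)$ to a multiple of $G$ of degree at most $en$, with no $t^{en-1}$ term. It therefore vanishes on $T(C)$ if $en<N$, or if $en=N$ and $\tr(t)\neq0$. For $n=3$ we apply this to the equation of $C$. For $n\geq4$, the curve $C$ is defined on $\{x_0\neq0\}$ by the $2\times2$ minors of the two matrices
$$
\begin{pmatrix}x_0&\dots&x_{k-2}\\ x_1&\dots&x_{k-1}\end{pmatrix},\qquad
\begin{pmatrix}x_0&\dots&x_{k-3}&x_{k-1}\\ x_2&\dots&x_{k-1}&x_k\end{pmatrix}.
$$
These minors vanish on $T(C)$, except possibly when $N=2n$ and $n\geq5$. In that case they all restrict to constant multiples of $G$. If one were nonzero, the rows of its matrix would span a fixed plane in $\C^{k-1}$ along $T(C)$. Since $k-1\geq3$, the entries of the first row would satisfy a linear relation on $T(C)$. This is impossible, because $T(C)$ lies in no hyperplane.

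For $n>r$ we use Gale duality (compare \cite{EP}). Let $\rho(f)$ be the sum of the finite residues of $f\,dt/G$. The pairing $\rho(fg)$ on $\cB$ is nondegenerate. Expanding at infinity, one sees that the annihilator of $V_n(t)$ is $V_r(\tilde t)$, where $\tilde t=t-\tr(t)/r$. The functional built in the same way from $t'$ has the form $f\mapsto\rho(vf)$ for a unit $v$. So \eqref{E:V} gives $V_r(\tilde t)=u^{-1}vV_r(\tilde t')$. Since $\tr(\tilde t)=-\frac nr\tr(t)$, the first case applies, and it shows that $\tilde t'=\delta\tilde t$ and that $u^{-1}v$ is constant. Taking traces, we get $t'=\delta t$. Then $v$ is constant, and so is $u$.
\end{proof}

If a map acts on $C$ by $t\mapsto\delta t+\tau$, we call $\delta$ its \emph{multiplier}.

\begin{thm}\label{T:torelli}
Let $N>N_k$ and let $\chi\in\Hom(Q,\C)$ be arbitrary. Every pseudoautomorphism $F$ of $X_\chi$ preserves the proper transform of $C$, is biholomorphic near it, and has $F^*\in W$. Given $w\in W$ and $\delta\in\C^*$, there is such an $F$ with $F^*=w$ and multiplier $\delta$ if and only if
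\begin{itemize}
\item $\chi=\delta\,\chi\circ w$, and
\item $\chi(\alpha)\neq0$ for each $\alpha$ in the finite set $\inv(w)$.
\end{itemize}
When $F$ exists, it is unique.
\end{thm}

\begin{proof}
By Theorem \ref{T:factor} and Lemma \ref{L:unique}, any pseudoautomorphism $F$ is a sequence of elementary moves $X_\chi\dasharrow X_{\chi\circ w}$, where $w=F^*$, followed by some $T_\delta$ with $\chi=\delta\,\chi\circ w$. This gives the first assertion and the necessity of the first condition. Write $R_\chi=R\cap\ker\chi$ and $R^+_\chi=R^+\cap\ker\chi$. If $\chi(\alpha_i)\neq0$, then $s_i(R^+_{\chi\circ s_i})=R^+_\chi$, because $s_i$ permutes $R^+-\{\alpha_i\}$. Applying this to each move gives $w(R^+_{\chi\circ w})=R^+_\chi$. So $R^+_\chi$ is disjoint from $w(R^-)$, which is the second condition.

Conversely, assume both conditions and take a reduced word $w=s_{i_1}\cdots s_{i_l}$. The second condition says that $\chi\circ s_{i_1}\cdots s_{i_{j-1}}$ is nonzero on $\alpha_{i_j}$ for every $j$. So the corresponding moves can be performed in turn, and following them by $T_\delta$ gives $F$. Two maps with the same $w$ and $\delta$ differ by a linear map that preserves $C$ with multiplier $1$, and this is the identity.
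\end{proof}

We come now to the spectrum. The correction of $w$ in the following proof is the one used for surfaces by Kim \cite[Theorem B]{Ki}.

\begin{thm}\label{T:spectrum}
For all $k\geq2$, $N\geq k+2$ and $\lambda>1$, the following are equivalent.
\begin{enumerate}
\item $\lambda$ is the spectral radius of an element of $W(2,k+1,N-k-1)$.
\item $\lambda$ is the dynamical degree of a pseudoautomorphism of the blowup of $\cp^k$ at $N$ distinct smooth points of $C$.
\item $\lambda$ is the dynamical degree of a pseudoautomorphism of some $X_\chi$, or of the blowup of $\cp^k$ at $N$ points in Cremona general position.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{T:factor}. Suppose that $\lambda(w)=\lambda>1$. Then $N>N_k$, and $w$ is a hyperbolic isometry of the Lorentzian lattice $Q$ that preserves each half of the light cone. So $\lambda$ and $\lambda^{-1}$ are simple eigenvalues, and all others have modulus one. Let $wv=\lambda v$ and $\chi=\ip v\cdot$. Then $v$ is isotropic and $\chi=\lambda\,\chi\circ w$.

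The lattice $M=Q\cap v^\perp$ is $w$-invariant, and $\det(w|_M)=\pm1$. Since $\lambda^{-1}$ is not an eigenvalue on $v^\perp$, it follows that $\lambda$ is not an eigenvalue on $M$. So $v\notin M\otimes\R$, and $M$ is negative definite. Thus $R_\chi$ is a finite root system, possibly empty, in which $R^+_\chi$ and $w(R^+_\chi)$ are two positive systems. Choose a product $u$ of reflections in roots of $R_\chi$ such that $uw(R^+_\chi)=R^+_\chi$. Since $u$ fixes $v$, the element $uw$ again has eigenvector $v$ and spectral radius $\lambda$. It satisfies both conditions of Theorem \ref{T:torelli} with $\delta=\lambda$. So $X_\chi$ has a pseudoautomorphism of dynamical degree $\lambda$.

It remains to make the centers distinct. For each $i$, either $\chi\circ s_i=\chi$ or the move $s_i$ is available. Hence $X_\chi$ is pseudoisomorphic to $X_{\chi\circ g}$ for every $g\in W$. The centers of $X_{\chi\circ g}$ are distinct unless $g(E_i-E_j)\in R_\chi$ for some $i\neq j$. The elements $g$ with this property form finitely many cosets of stabilizers of roots. These stabilizers have infinite index, because $R$ is a single infinite orbit. By Neumann's lemma \cite{Ne}, no group is a finite union of cosets of subgroups of infinite index. So some $X_{\chi\circ g}$ has distinct centers.
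\end{proof}

The curve $C$ also gives information about general points. Specializing to a curve for this purpose is an idea of Hirschowitz \cite{Hi}, who proved the case $k=2$ of the next result. The case $(k,N)=(3,8)$ is due to Gachet \cite{Ga}.

\begin{thm}\label{T:general}
If $N\geq(k+1)^2/(k-1)$, then the blowup of $\cp^k$ at $N$ very general points has no pseudoautomorphism other than the identity.
\end{thm}

\begin{proof}
Let $\mathcal M$ be the irreducible variety of ordered $N$-tuples in $\cp^k$ with any $k+1$ points independent, modulo $\aut(\cp^k)$. Each word in the $s_i$ defines a morphism from a Zariski open subset of $\mathcal M$ to $\mathcal M$. By Proposition \ref{P:move}, this subset contains the tuple of centers of $X_\chi$ whenever $\chi$ vanishes on no root. So very general points are in Cremona general position.

Suppose the word represents $w\neq1$. Then $w$ is not scalar on $Q$, since $\inv(w)$ is finite and $R^+$ is infinite. So we can choose $\chi$ that vanishes on no root, is not an eigenvector of $w$, and has $\sum t_i\neq0$. By Lemma \ref{L:unique}, the word does not fix the corresponding point of $\mathcal M$. There are countably many words, so a very general point of $\mathcal M$ is fixed by no word with $w\neq1$.

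By Theorem \ref{T:factor}, any pseudoautomorphism $F$ of a very general blowup therefore has $F^*=1$. Then $F$ is linear and fixes all $N$ points, so it is the identity.
\end{proof}

\section{...to explicit matrices}\label{S:formulas}

Let $J[x_0:\dots:x_k]=[x_0^{-1}:\dots:x_k^{-1}]$, and let $\ve_0,\dots,\ve_k$ be the coordinate points. In the terminology of \cite{BDK}, a \emph{basic Cremona map} $F=S\circ J\circ T^{-1}$ \emph{properly fixes} $C$ if the $T(\ve_j)$ are smooth points of $C$ and $F(C)=C$. It has \emph{orbit data} $(n_0,\dots,n_k;\sigma)$, where $\sigma$ is a permutation, if each $S(\ve_j)$ first meets the indeterminacy set after $n_j-1$ steps, at the point $T(\ve_{\sigma(j)})$. Blowing up these orbits turns $F$ into a pseudoautomorphism \cite[Proposition 3.1]{BDK}.

Fix any orbit data, and let $\delta\in\C^*$ not be a root of unity. The linear system
\begin{equation}\label{E:u}
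u_{\sigma(j)}=\delta^{n_j}(u_j+1),\qquad0\leq j\leq k,
\end{equation}
has a unique solution. If $j$ lies in a cycle of length $l$ and $M_i=n_{\sigma^{-1}(j)}+\dots+n_{\sigma^{-i}(j)}$, then
$$
u_j=\frac{\delta^{M_1}+\dots+\delta^{M_l}}{1-\delta^{M_l}} .
$$

\begin{thm}\label{T:formula}
There is a basic Cremona map that properly fixes $C$, with multiplier $\delta$ and the given orbit data, if and only if
\begin{itemize}
\item $u_0+\dots+u_k=(k\delta-1)/(1-\delta)$, and
\item the numbers $\delta^i(u_j+1)$, $0\leq j\leq k$, $1\leq i\leq n_j$, are distinct.
\end{itemize}
Any such map is linearly conjugate to $L\circ J$, where $v_j=\delta(u_j+1)$ and
$$
L_{ij}=\frac{v_j-u_i-1}{\delta^{k+1}}\cdot\frac{\prod_{l\neq i}(v_j-u_l)}{\prod_{l\neq j}(u_j-u_l)},\qquad 0\leq i,j\leq k .
$$
\end{thm}

\begin{proof}
Let $T(\ve_j)=\gamma(t_j)$. These points are independent exactly when the $t_j$ are distinct and $a=-\sum t_j\neq0$. Conjugating by $T_{1/a}$, we may assume that $a=1$. Evaluation at the $t_j$ identifies the algebra $\cA$ with $\C^{k+1}$, and inversion with $J$. So a basic Cremona map with these centers properly fixes $C$ with multiplier $\delta$ exactly when it is the move $s_0$ followed by $T_\delta$ (compare \cite[Theorem 2.6]{BDK}).

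This map acts on $C$ by $t\mapsto\delta(t-\frac{k-1}{k+1})$. In the parameter $u=t-\frac{k-1}{k+1}\cdot\frac{\delta}{\delta-1}$ it acts by $u\mapsto\delta u$. Writing $u_j$ for the parameters of the centers, the normalization $a=1$ becomes the first condition. The curve has coordinates $x_j(u)=(u-u_j-1)/(u-u_j)$, so it meets the indeterminacy set only at the centers. By the proof of Proposition \ref{P:move}, the hyperplane $\{x_j=0\}$ is contracted to the point with parameter $v_j$. Hence the orbit data hold if and only if \eqref{E:u} and the second condition do. Note that these two together make the $u_j$ distinct.

The matrix $L$ carries $J(x(u))$ to $x(\delta u)$. Clearing denominators, we see that after scaling $L$,
$$
\sum_jL_{ij}\,\frac{u-u_j}{u-u_j-1}
=\frac{(\delta u-u_i-1)\prod_{l\neq i}(\delta u-u_l)}{\delta^{k+1}\prod_l(u-u_l-1)} .
$$
Taking residues at $u=u_j+1$ gives the formula.
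\end{proof}

For the orbit data $(1,\dots,1,n)$ with $\sigma(j)=j+1$ modulo $k+1$, we have $v_j=u_{j+1}$ for $j<k$. The first $k$ columns of $L$ then have one nonzero entry each, namely $L_{i,i-1}=(\delta^i-1)/(\delta(\delta^{k+1}-\delta^i))$. This recovers \cite[Theorem 4.7]{BDK}.

\section{A dynamical degree outside the Weyl spectrum}\label{S:example}

In this section $k=3$. We compose involutions that fix a common surface pointwise, a device that Blanc \cite{Bl} used with cubic hypersurfaces. His involutions require blowing up curves. Ours fix a quadric and require only points. A \emph{quadric blowup} will mean a point blowup whose centers all lie on the successive proper transforms of a smooth quadric.

Let $S=\{x_0x_3=x_1x_2\}$, and consider the involution
$$
\iota:[x_0:x_1:x_2:x_3]\mapsto\Big[x_0:\frac{x_0x_3}{x_2}:x_2:\frac{x_1x_2}{x_0}\Big].
$$
It is the identity on $S$, and it is biholomorphic near each point of $S$ off the three lines
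$$
\ell_0=\{x_0=x_2=0\},\qquad\ell=\{x_2=x_3=0\},\qquad\ell'=\{x_0=x_1=0\}.
$$
Let $\cK$ consist of the following six centers: the points $p=\ell\cap\ell_0$ and $p'=\ell'\cap\ell_0$, with classes $E,E'$; the directions of $\ell$ at $p$ and of $\ell'$ at $p'$, with classes $A,A'$; and the directions of $\ell_0$ at $p$ and at $p'$, with classes $B,B'$. Put
$$
\theta=H-E-A-E'-A',\qquad\beta=\theta-B-B' .
$$
Let $\tau$ exchange $E,A,B$ with $E',A',B'$ and fix all other basis elements.

\begin{lem}\label{L:iota}
Let $X$ be obtained by blowing up $\cK$, and then any further centers on proper transforms of $S$ that do not lie over $\ell_0\cup\ell\cup\ell'$. Then $\iota$ lifts to a pseudoautomorphism of $X$, and
$$
\iota^*D=\tau D+\ip D\theta\,\beta .
$$
\end{lem}

\begin{proof}
The further centers are fixed points near which $\iota$ is biholomorphic, so we may ignore them. Then $X$ is toric and $\iota$ is monomial. Label each boundary divisor by the orders of vanishing of $x_0,\dots,x_3$ along it, modulo $(1,1,1,1)$. The map $\iota$ acts on labels by
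$$
(v_0,v_1,v_2,v_3)\mapsto(v_0,\ v_0+v_3-v_2,\ v_2,\ v_1+v_2-v_0).
$$
It therefore exchanges the ten boundary divisors in pairs. We list the pairs with their classes.
$$
\begin{array}{llcll}
(1,0,0,0)&\beta+A&\leftrightarrow&(2,2,1,0)&A'\\
(0,0,1,0)&\beta+A'&\leftrightarrow&(1,0,2,2)&A\\
(0,1,0,0)&H-E'-A'&\leftrightarrow&(0,0,0,1)&H-E-A\\
(1,0,1,1)&E-A-B&\leftrightarrow&(1,1,1,0)&E'-A'-B'\\
(2,0,2,1)&B&\leftrightarrow&(2,1,2,0)&B'
\end{array}
$$
These classes generate $\pic(X)$, and the formula holds for each of them.
\end{proof}

Already $\iota^*\notin W$, since $\iota^*H=H+2\beta$ has square $-6$ rather than $2$. To change the dynamical degree we will combine three copies of $\iota$, using the following operation.

Let $q\in\cp^3$ be a center of a quadric blowup. To \emph{open} $q$, blow up three more general points of the quadric, and apply the standard Cremona map centered at these and $q$. In the associated coordinates the quadric is $\sum_{i<j}c_{ij}x_ix_j=0$ with all $c_{ij}\neq0$. Its image is $\sum c_{ij}x_0x_1x_2x_3/(x_ix_j)=0$, which has the same discriminant and so is smooth. The proper transform of the quadric misses those of the six coordinate lines, so the Cremona map is biholomorphic near it. We thus get a pseudoisomorphism to another quadric blowup, and it acts as the reflection in the root given by the four points. The coordinate planes contain no other centers. So centers on the exceptional divisor over $q$ become points of $\cp^3$, and no new infinitely near centers appear.

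\begin{thm}\label{T:example}
There is a pseudoautomorphism $F$ of the blowup of $\cp^3$ at $39$ distinct points of a smooth quadric such that $\lambda(F)$ is the largest root of
$$
\varphi(t)=t^4-844t^3-1602t^2-916t+1 .
$$
We have $845<\lambda(F)<846$ and $917<\lambda(F^{-1})<918$. The number $\lambda(F)$ is not the spectral radius of an element of $W(2,k+1,N-k-1)$ for any $k$ and $N$.
\end{thm}

\begin{proof}
Blow up $\cK_1=\cK$. Open $p$, using new points with classes $G_1,G_2,G_3$. Then open the center with class $B$, using new points with classes $G_4,G_5,G_6$. We now have two quadric blowups, one over the original $\cp^3$ and one over the final $\cp^3$. They are related by a pseudoisomorphism that preserves the form and is biholomorphic near the quadric. We identify their Picard groups. The hyperplane class of the second is then
$$
H_2=9H-6(E+G_1+G_2+G_3)-2(B+G_4+G_5+G_6).
$$
Place a copy $\cK_2$ of $\cK$ on the quadric of the second model by a general linear map, and then a general copy $\cK_3$ on the quadric of the first. Blow up both copies in both models. The automorphisms of a smooth quadric act transitively on it, so in the model where $\cK_i$ was placed, its three lines avoid all other centers. By Lemma \ref{L:iota} we obtain three pseudoautomorphisms with $\iota_i^*D=\tau_iD+\ip D{\theta_i}\beta_i$. Here $\theta_2,\beta_2$ are formed with $H_2$ in place of $H$.

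Put $\zeta=\tau_1H_2-H_2=6(E-E')+2(B-B')$. The relevant products are
$$
\begin{array}{c|rrrr}
&\beta_1&\beta_2&\beta_3&\zeta\\ \hline
\theta_1&-2&12&2&0\\
\theta_2&10&-2&18&40\\
\theta_3&2&18&-2&0
\end{array}
$$
The $\tau_i$ fix the four independent classes $\beta_1,\beta_2,\beta_3,\zeta$, except that $\tau_1\beta_2=\beta_2+\zeta$ and $\tau_1\zeta=-\zeta$. So the span of these classes is invariant under each $\iota_i^*$. Let $F=\iota_1\circ\iota_2\circ\iota_3$. On the quotient by this span, $F^*$ acts as a product of the commuting involutions $\tau_i$, with eigenvalues $\pm1$. On the span itself, $F^*=\iota_3^*\iota_2^*\iota_1^*$ has matrix
$$
\begin{pmatrix}-1&12&2&0\\-10&159&38&-40\\-182&2886&687&-720\\0&1&0&-1\end{pmatrix},
$$
whose characteristic polynomial is $\varphi$.

Sign changes show that $\varphi$ has a root in $(845,846)$ and a root in $(1/918,1/917)$. The other two roots have sum in $(-2.01,-1)$ and product in $(1.08,1.09)$. They are therefore complex conjugate, with modulus between $1$ and $1.05$. This gives $\lambda(F)$ and $\lambda(F^{-1})$, and it shows that $1/\lambda(F)$ is not a Galois conjugate of $\lambda(F)$. On the other hand, a spectral radius $\lambda>1$ of an element of $W$ is an algebraic unit, and its only possible conjugate inside the unit circle is $1/\lambda$. So $1/\lambda$ is conjugate to $\lambda$. This proves the last assertion.

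So far there are $24$ centers. In the second model, the infinitely near ones lie directly over five points of $\cp^3$: the image of $p'$, and two points from each of $\cK_2$ and $\cK_3$. Open these five in turn. The $15$ new centers are general points of the quadric, so $F$ fixes them and is biholomorphic near them. Hence $F$ lifts, with the same dynamical degrees, and the $39$ resulting centers are distinct points of $\cp^3$.
\end{proof}

{\bf Concluding remarks.}
The second dynamical degree of a birational self-map $F$ of a threefold is $\lambda(F^{-1})$. So the two dynamical degrees of the map in Theorem \ref{T:example} differ, and by the product formula of Dinh and Nguy\^en \cite{DN} it preserves no fibration. We have built such an example only for $k=3$, and we do not know which numbers occur as dynamical degrees when the position of the points is unrestricted. We have also not treated the products of projective spaces considered in \cite{PZ} and \cite{BDK}. There the analogue of Proposition \ref{P:move} seems to require degenerating the ambient product as well as the points.

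\end{document}
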